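\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Deterministic Dynamic $k$-Center in High Dimensions\\ with Approximation Ratio $2+\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$-center clustering of a set $P\subset\R^d$ under $n$ insertions and deletions, where $d$ may be large. Against an oblivious adversary, ratio $2+\eps$ can be maintained with update time polynomial in $k$, $d$ and $\log n$. With such an update time, the best ratio known against an adaptive adversary is $4+\eps$, and no deterministic algorithm was known whose ratio is an absolute constant. We close both gaps in approximation ratio. For every fixed $\eps>0$, we give a \emph{deterministic} $(2+\eps)$-approximation with \emph{worst-case} update time $\mathrm{poly}(k,d,\log n)\cdot\log\Delta$, where $\Delta$ is the spread. Its centers are always points of the current set. It works in every $\ell_q$ norm with $1\le q\le 2$, and for $\ell_1$ the factor $2$ is optimal unless $\mathrm{P}=\mathrm{NP}$. In general metrics, no deterministic algorithm with this update time has any constant ratio.

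The degree of our polynomial depends on $\eps$. We therefore also give a randomized Euclidean algorithm with ratio $2+\sqrt2+\eps$ and worst-case update time $\widetilde O(k^2d)$ against an adaptive adversary. It improves both the ratio $4+\eps$ and the amortized time $\widetilde O(k^{2.5}d)$ of Banihashem et al.\ (2025).
\end{abstract}

\section{Introduction}

Many clustering tasks run on high-dimensional data that keeps changing, and the changes often depend on the clusters reported earlier. We consider the $k$-center objective in this setting. A set $P\subset\R^d$ undergoes insertions and deletions. After each update we must report at most $k$ of its points so that every point of $P$ is close to one of them. We ask how much accuracy is lost when the updates may depend on the algorithm, or when the algorithm may not use randomness at all.

\paragraph{$k$-Center clustering.}
Static $k$-center has a greedy $2$-approximation \cite{Gon85,HS86}. Against an oblivious adversary, Chan, Guerqin and Sozio \cite{CGS18} maintain ratio $2+\eps$ in any metric, and Bateni et al.\ \cite{BEF23} do so in update time $\widetilde O(k)$. Both algorithms rely on the adversary not knowing which points are centers. Table~\ref{tab} lists the known bounds.

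\paragraph{Adaptive adversary.}
An adaptive adversary sees all earlier outputs and all random bits used so far. In particular, it can delete each center as soon as it is reported. Biabani et al.\ \cite{BHL24} obtained ratio $4+\eps$ in this model. Banihashem et al.\ \cite{BGG25} reduced the update time to $\widetilde O(k^{2.5})$ and drew attention to the gap to the oblivious setting. Grilnberger and Skarlatos \cite{GS26} reached worst-case time $\widetilde O(k)$ with an unspecified constant ratio. To our knowledge, no algorithm for general $k$ with update time $\mathrm{poly}(k,d,\log n)$ has gone below $4$.

Less is known for deterministic algorithms. Ratio $2+\eps$ has been achieved with update time exponential in $d$ \cite{GHL21}, and constant ratio with update time polynomial in $n$ \cite{BEF23}. In general metrics there is a lower bound: for $\omega(1)\le k\le o(\log n/\log\log (n+\Delta))$, no deterministic algorithm with update time $\mathrm{polylog}(n,\Delta)$ has constant ratio \cite[Theorem 3]{BEF23}. It was not known whether high-dimensional Euclidean space escapes this bound.

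\begin{table}[t]
\centering\small
\begin{tabular}{@{}ccccc@{}}
\toprule
\textbf{Approximation} & \textbf{Update Time} & \textbf{Guarantee} & \textbf{Adversary} & \textbf{Algorithm}\\
\midrule
$2+\eps$ & $\widetilde O(k)$ & Amortized & Oblivious & \cite{BEF23}\\
$2+\eps$ & $2^{O(d)}\cdot\widetilde O(1)$ & Worst-case & Deterministic & \cite{GHL21}\\
$O(\min\{k,\frac{\log(n/k)}{\log\log n}\})$ & $\widetilde O(k)$ & Amortized & Deterministic & \cite{BEF23}\\
$4+\eps$ & $\widetilde O(k^{6})$ & Amortized & Adaptive & \cite{BHL24}\\
$4+\eps$ & $\widetilde O(k^{2.5})$ & Amortized & Adaptive & \cite{BGG25}\\
$O(1)$ & $\widetilde O(k)$ & Worst-case & Adaptive & \cite{GS26}\\
\midrule
$2+\eps$ & $\widetilde O(k^{O(1/\eps^4)})$ & Worst-case & Deterministic & \textbf{Theorem~\ref{thm:main}}\\
$2+\sqrt2+\eps$ & $\widetilde O(k^{2})$ & Worst-case & Adaptive & \textbf{Theorem~\ref{thm:fast}}\\
\bottomrule
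\end{tabular}
\caption{Fully dynamic $k$-center in Euclidean space for fixed $\eps$. Here $\widetilde O$ hides a factor $d$ and polylogarithmic factors. The bounds of \cite{BEF23,BHL24,GS26} hold in all metrics.}
\label{tab}
\end{table}

\subsection{Our Contribution}

Let $\cost(C,P)=\max_{p\in P}\min_{c\in C}\dist(p,c)$. Let $\opt(P)$ be the minimum cost of $k$ centers placed \emph{anywhere} in $\R^d$, which is at most the optimum over centers in $P$. Our main result shows that neither adaptivity nor determinism costs anything in the approximation ratio.

\begin{theorem}\label{thm:main}
Let $1\le q\le2$ and $0<\eps\le 1/2$. There is a deterministic fully dynamic algorithm for $k$-center in $(\R^d,\ell_q)$ that, after every update, returns a set $C\subseteq P$ with $|C|\le k$ and a number $R$ with
\[\cost(C,P)\le R\le(2+\eps)\,\opt(P).\]
Its worst-case update time is $d^{2/q}\cdot(k\log n/\eps)^{O(1/\eps^4)}\cdot\log\Delta$.
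\end{theorem}

The time is linear in $d$ for Euclidean space, and the case $q=1$ includes Hamming space. The factor $2$ cannot be lowered against our benchmark, as two points and $k=1$ show. For $\ell_1$ it cannot be lowered against the optimum over centers in $P$ either, unless $\mathrm{P}=\mathrm{NP}$. Indeed, dominating set is NP-hard in grid graphs \cite{CCJ90}, and non-adjacent grid points are at $\ell_1$ distance at least $2$. For $\ell_2$ in arbitrary dimension, we know of no polynomial-time algorithm with a smaller ratio, even in the static setting.

Our second result shows that going below $4$ does not require a large exponent.

\begin{theorem}\label{thm:fast}
In $(\R^d,\ell_2)$ there is a randomized algorithm with the output of Theorem~\ref{thm:main} and ratio $2+\sqrt2+\eps$. Against an adaptive adversary, all its answers are correct with probability at least $1-\delta$. Its worst-case update time is $k^2d\cdot\mathrm{poly}(\eps^{-1},\log(n/\delta),\log\Delta)$.
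\end{theorem}

We do not obtain ratio $2+\eps$ together with update time $\widetilde O(k)$. Whether the exponent of $k$ in Theorem~\ref{thm:main} must grow as $\eps\to0$ remains open.

\paragraph{Overview of our techniques.}
Suppose we are testing whether $\opt(P)\le1$. When a center is deleted, there is no time to compare its replacement with all points. A standard remedy is to keep groups of diameter $2$ and run the $2$-approximation on one representative per group, which gives $2+2=4$. We instead cover $P$ by a few balls of radius $1+O(\eps)$. Their centers, called \emph{hubs}, are auxiliary points that the adversary cannot delete. We then look for $k$ current points such that every ball contains one of them. This gives radius $2+O(\eps)$. The task is to choose the balls so that they can still be pierced by $k$ points after updates that we have not yet seen.

First, we cut the data into \emph{pieces} on which the distance to any point of $\R^d$ is concentrated. If a unit ball contains more than a tiny fraction $\gamma$ of a piece, a slightly larger ball contains all but a $\gamma$ fraction. So one point of a piece can pierce about $1/\gamma$ balls at once. We find pieces deterministically, as shells around an approximate global maximum of a kernel density.

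Second, we decide which pieces supply centers. We call these \emph{anchors}. We cannot give every piece its own hub, because the number of pieces can be a large power of $1/\gamma$. So we create a hub only if it serves many pieces, and otherwise we add an anchor. This rule may put two anchors in one optimal cluster, and so waste a center. Since the optimal clusters depend on future updates, we build $N$ solutions in parallel. We choose their anchors by multiplicative weights so that \emph{every} point of $\R^d$, used as a center, accounts for fewer than $N/k$ wasted anchors. Any $k$ optimal centers then leave some solution with no waste. The number of solutions and hubs grows only polylogarithmically with $1/\gamma$, which lets us fix $\gamma$ without circularity.

Finally, as in \cite{BGG25}, we make decisions that survive many deletions and recompute them in the background. Appendix~\ref{sec:related} credits the tools that we borrow.

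\subsection{Preliminaries}\label{sec:prelim}

Let $\dist$ be the $\ell_q$ distance. The set $P$ is initially empty, and each inserted point gets a fresh label. We are given a bound $n\ge4$ on the number of updates, and bounds $d_{\min},d_{\max}$ on the distance between distinct points, with $\Delta=d_{\max}/d_{\min}\ge2$. We use the real RAM with unit-cost $\exp$ and $\ln$.

\begin{definition}[$\alpha$-Decider]
An $\alpha$-decider is a dynamic algorithm that, after every update, either returns $C\subseteq P$ with $|C|\le k$ and $\cost(C,P)\le\alpha$, or correctly reports $\opt(P)>1$.
\end{definition}

It suffices to construct a decider. If $|P|\le k$, we return $P$ and $R=0$. Otherwise $d_{\min}/2\le\opt(P)\le d_{\max}$. We run a rescaled decider for each radius $r=(1+\eps)^id_{\min}/2$, up to the first one above $d_{\max}$. The smallest $r$ whose decider returns centers satisfies $r\le(1+\eps)\opt(P)$, and we report those centers with $R=\alpha r$. This costs a factor $1+\eps$ in the ratio and $O(\eps^{-1}\log\Delta)$ in time.

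\begin{fact}[Schoenberg \cite{Sch38}]\label{fact}
For $1\le q\le2$ there is a map $\phi$ from $\R^d$ to a Hilbert space $H$ with $\|\phi(x)-\phi(y)\|^2=\dist(x,y)$. For $\lambda>0$ there is a map $\Phi$ from $H$ to a Hilbert space with $\ip{\Phi(u)}{\Phi(v)}=e^{-\lambda\|u-v\|^2}$.
\end{fact}

From now on $\|\cdot\|$ is a Hilbert norm. We never compute $\phi$. We only handle short combinations of vectors $\phi(a_i)$, and use the identity $\|\sum_i\alpha_i\phi(a_i)\|^2=-\frac12\sum_{i,j}\alpha_i\alpha_j\dist(a_i,a_j)$ for $\sum_i\alpha_i=0$. Inner products of such combinations follow by polarization.

Assume that $\eps\le1/100$ and that $1/\eps$ is an integer. For a large absolute constant $C_0$, put
\[
h=\lceil\log_2n\rceil,\qquad \lambda=\lceil C_0\,\eps^{-2}\ln(kh/\eps)\rceil,\qquad \gamma=67\lambda e^{-\lambda\eps^2/2},\qquad t=4/\eps^2 .
\]
Let $m$ and $K$ be the least powers of two with $m\ge h^2e^{6\lambda}$ and $K\ge33\lambda e^{2\lambda}$. Put $B=16Km$ and $M=6Kh+B$, and note that $\ln M=O(\lambda)$. We write $Q$ for any quantity bounded by $e^{O(\lambda/\eps^2)}=(kh/\eps)^{O(1/\eps^4)}$.

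\section{Robust pieces of a point set}

A piece predicts the distance from any $x\in\R^d$ to a group of data points. A witness is a set on which the prediction is accurate.

\begin{definition}[Piece]
A \emph{piece} is a function $D(x)=\|\phi(x)-c\|^2+\rho^2$ on $\R^d$, where $c$ is an average of at most $t$ vectors $\phi(a)$ with $a\in\R^d$. It is stored with a \emph{base point} $o\in\R^d$ satisfying $\|\phi(o)-c\|\le\rho$. A point $x$ is \emph{near} $D$ if $D(x)\le1+7\eps$, and \emph{close} to $D$ if $D(x)\le1+14\eps$.
\end{definition}

\begin{definition}[Witness]
A nonempty finite set $G\subset\R^d$ is a \emph{witness} for $D$ if the following hold for all $x\in\R^d$.
\begin{itemize}
\item[(W1)] If $x$ is close to $D$, at most $\gamma|G|$ points $p\in G$ have $\dist(p,x)>1+17\eps$.
\item[(W2)] If $x$ is not near $D$, at most $\gamma|G|$ points $p\in G$ have $\dist(p,x)\le1$.
\end{itemize}
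\end{definition}

For example, a single point $p$ defines the piece $D(x)=\dist(p,x)$, with base point $p$ and witness $\{p\}$. Since $\gamma<1/k$, the pigeonhole principle and a union bound give the two facts we will use.

\begin{corollary}\label{cor:wit}
Let $G$ be a witness for $D$.
(a) If $k$ unit balls cover $G$, the center of one of them is near $D$.
(b) Given fewer than $1/\gamma$ points close to $D$, some point of $G$ is within distance $1+17\eps$ of all of them.
\end{corollary}

\subsection{Finding pieces deterministically}

For a finite set $S\subset\R^d$ and $u\in H$, define the kernel density
\[f_S(u)=\frac1{|S|}\sum_{p\in S}e^{-\lambda\|\phi(p)-u\|^2}.\]
The following form of kernel halving \cite{KL19} replaces random sampling.

\begin{lemma}\label{lem:split}
Let $|S|$ be a power of two with $m\le|S|\le n$. In time $O(|S|mhd)$ we can partition $S$ into groups $G$ of size $m$ such that $|f_G(u)-f_S(u)|\le e^{-3\lambda}$ for every group $G$ and every $u\in H$.
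\end{lemma}

Let $c$ be a maximum of the density. If many points at a common distance from $c$ leaned in a common direction, moving $c$ in that direction would increase the density. So a heavy shell around $c$ is concentrated in every direction. This yields a piece with many disjoint witnesses, and a deletion can destroy only one of them.

\begin{lemma}\label{lem:piece}
Let $s=|S|$ be a power of two with $Km\le s\le n$. In time $sdQ$, a deterministic algorithm does one of the following.
\begin{itemize}
\item[(a)] It correctly reports that every unit ball contains fewer than $s/(2k)$ points of $S$.
\item[(b)] It returns a piece $D$ and a set $W\subseteq S$ with $|W|\ge s/K$, partitioned into witnesses for $D$ of size $m$.
\end{itemize}
\end{lemma}

\section{Robust plans and their hubs}

We now organize pieces into candidate solutions. We first reduce the possible positions of a center to a finite set.

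\begin{lemma}\label{lem:cand}
Given at most $M$ pieces, in time $d^{2/q}Q$ we can compute a set $X\subset\R^d$ with the following property. For every $x\in\R^d$, some $\tilde x\in X$ is close to every piece that $x$ is near. Moreover, $\log_2|X|\le L$ for an integer $L=O(\lambda/\eps^2)$.
\end{lemma}

Put
\[
\beta=\frac1{4k(k+1)},\qquad N=2k(h+1)L+1,\qquad A=(h+1)\Bigl(1+\frac{\ln M}{\beta}\Bigr).
\]
Then $6N+A+k=O(k^2h\lambda/\eps^2)$, so $67\lambda(6N+A+k)=O(C_0^2(kh/\eps)^8)$. On the other hand, $e^{\lambda\eps^2/2}\ge(kh/\eps)^{C_0/2}$. Hence, for large $C_0$,
\begin{equation}\label{eq:gamma}
\gamma\,(6N+A+k)<1 .
\end{equation}

\begin{definition}[Plan]
A \emph{plan} is a list of at most $k+1$ pieces, called its \emph{anchors}. A piece may be repeated, and anchors are counted with multiplicity. Each anchor has a set of \emph{hubs}, which are points of $\R^d$ close to it. The plan is \emph{open} if it has at most $k$ anchors, and \emph{closed} otherwise. For a family of plans, the \emph{waste} of $x\in\R^d$ is
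\[\mathrm{waste}(x)=\sum_{\text{plans }\pi}\max\bigl\{0,\ \#\{\text{anchors }D\text{ of }\pi:\ x\text{ is near }D\}-1\bigr\}.\]
\end{definition}

We keep $N$ plans, initially empty. New pieces arrive in batches, and Algorithm~\ref{alg:round} extends the plans to handle each batch. It never removes an anchor or a hub.

\begin{algorithm}[h]
\caption{\textsc{Round}($\mathcal N$), for a batch $\mathcal N$ of new pieces}\label{alg:round}
\begin{algorithmic}[1]
\State Compute $X$ from all old and new pieces by Lemma~\ref{lem:cand}, and set $w(y)\gets1$ for all $y\in X$
\For{each open plan $\pi$}
\State $\mathcal U\gets\mathcal N$
\While{$\mathcal U\ne\emptyset$ and $\pi$ is open}
\State $Y\gets\{y\in X: y\text{ is close to some anchor of }\pi\}$
\If{some $y\in Y$ is close to at least $\beta|\mathcal U|$ pieces of $\mathcal U$}
\State Make $y$ a hub of an anchor of $\pi$ to which it is close
\State Remove from $\mathcal U$ the pieces to which $y$ is close \Comment{$y$ \emph{serves} them in $\pi$}
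\Else
\State Choose $D\in\mathcal U$ minimizing the total weight of the points of $Y$ close to $D$
\State Double $w(y)$ for each $y\in Y$ close to $D$
\State Append $D$ to $\pi$ as an anchor with no hubs
\EndIf
\EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:round}
Start from $N$ empty plans and run at most $h+1$ rounds, with at most $M$ pieces in total. Each round takes time $d^{2/q}Q$, and after each round:
\begin{itemize}
\item[(a)] in every open plan, every piece is served by a hub that is close to it;
\item[(b)] every plan has at most $A$ hubs;
\item[(c)] $\mathrm{waste}(x)<N/k$ for every $x\in\R^d$.
\end{itemize}
\end{lemma}

Part (c) holds for all points of $\R^d$, so it applies to the optimal centers of any future point set.

\begin{corollary}\label{cor:open}
In the setting of Lemma~\ref{lem:round}, suppose that every piece has a witness contained in $P$. If all plans are closed, then $\opt(P)>1$.
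\end{corollary}

\section{Dynamic algorithm for $k$-center clustering}

The algorithm keeps summaries of $P$ at levels $j=h,\dots,0$. A summary of level $j$ has size proportional to $2^j$ and can absorb $2^{j+2}$ further updates.

\begin{definition}[Summary]\label{def:sum}
A \emph{negative} level-$j$ summary of $P$ is a correct statement that $\opt(P'')>1$ for every $P''$ obtained from $P$ by at most $2^{j+2}$ updates. A \emph{positive} level-$j$ summary of $P$ consists of:
\begin{itemize}
\item[(S1)] a \emph{pool} $U\subseteq P$ with $|U|\le2^jB$;
\item[(S2)] a list of pieces, each with $2^{j+2}$ disjoint witnesses of size $m$ contained in $P$;
\item[(S3)] $N$ plans, built from these pieces by at most $h-j$ rounds with at most $6K$ new pieces each.
\end{itemize}
In every open plan, every point of $P\setminus U$ must be within distance $1+17\eps$ of a hub.
\end{definition}

The empty pool, the empty list and $N$ empty plans form a summary of $P=\emptyset$ at every level. Algorithm~\ref{alg:refine} goes down one level. It turns most of the pool into pieces and extends the plans. It then puts back the few points that some open plan fails to cover.

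\begin{algorithm}[h]
\caption{\textsc{Refine}(a level-$(j+1)$ summary, at most $2^{j+2}$ updates)}\label{alg:refine}
\begin{algorithmic}[1]
\If{the summary is negative} \Return negative \EndIf
\State Copy the summary, and apply the updates to the pool $U$
\State For each piece, keep $2^{j+2}$ witnesses from which no point was deleted
\State $s\gets2^{j-1}B$ and $\mathcal N\gets\emptyset$
\While{$|U|\ge s$}
\State Apply Lemma~\ref{lem:piece} to any $S\subseteq U$ of size $s$
\If{outcome (a) occurs} \Return negative \EndIf
\State Add $D$ to $\mathcal N$ with $2^{j+2}$ of its witnesses, and set $W_D\gets W$ and $U\gets U\setminus W$
\EndWhile
\State \textsc{Round}($\mathcal N$)
\For{each open plan $\pi$ and each $D\in\mathcal N$}
\State Add to $U$ the points of $W_D$ farther than $1+17\eps$ from the hub serving $D$ in $\pi$
\EndFor
\State \Return the pool, the pieces and the plans
\end{algorithmic}
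\end{algorithm}

\begin{lemma}\label{lem:refine}
Let $0\le j<h$. Given a level-$(j+1)$ summary of $P'$ and at most $2^{j+2}$ updates that turn $P'$ into $P$, Algorithm~\ref{alg:refine} returns a level-$j$ summary of $P$ in time $2^jd^{2/q}Q$.
\end{lemma}

We extract an answer from a level-$0$ summary as follows. If it is negative, we report $\opt(P)>1$. Otherwise we make each pool point a piece of its own and run one more round on a copy of the plans. If all plans are then closed, we report $\opt(P)>1$. If some plan is open, we take one witness for each of its anchors. From that witness we output a point within distance $1+17\eps$ of all hubs of the anchor.

\begin{lemma}\label{lem:query}
This procedure takes time $d^{2/q}Q$ and returns a correct answer for a $(2+34\eps)$-decider.
\end{lemma}

It remains to have a level-$0$ summary ready after every update.

\begin{lemma}\label{lem:sched}
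Suppose that each refinement to level $j$ takes time at most $2^jT$. Then a level-$0$ summary of the current set can be maintained with worst-case update time $O(hT)$.
\end{lemma}

Lemmas~\ref{lem:refine}, \ref{lem:query} and~\ref{lem:sched} give a deterministic $(2+34\eps)$-decider with worst-case update time $d^{2/q}Q$. The reduction in Section~\ref{sec:prelim} gives ratio $(2+34\eps)(1+\eps)\le2+37\eps$. Rescaling $\eps$ proves Theorem~\ref{thm:main}.

\section{A faster randomized algorithm in Euclidean space}\label{sec:fast}

For Theorem~\ref{thm:fast} we keep the levels and the schedule, but replace pieces and plans by random nets. Let $q=2$, $\alpha=\sqrt{2+2\eps}$ and $\theta=\eps/(8k)$. The \emph{neighbors} of a point in a set $S$ are the points of $S$ within distance $\alpha$ of it. A point of $S$ is \emph{light} if it has fewer than $\theta|S|$ neighbors in $S$, counting itself.

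\begin{lemma}\label{lem:light}
Any $k$ Euclidean unit balls contain at most $|S|/8$ light points of $S$.
\end{lemma}

So either many points are light, which certifies $\opt>1$ for many updates to come, or a random subset of size $\widetilde O(k)$ contains a neighbor of each of half the points. Drawing many disjoint subsets protects against deletions. This leads to a set of $\widetilde O(k)$ current points within distance $\alpha$ of every point of $P$. The greedy algorithm on that set gives radius $2+\alpha$. Appendix~\ref{app:fast} contains the details.

\appendix
\section{Further related work}\label{sec:related}

Static Euclidean $k$-center is NP-hard to approximate within $1.822$ \cite{FG88}. For diameter and $1$-center, the adaptive factor $2$ of \cite{BGG25} has since been improved \cite{HM26,MEB26}. Moretti et al.\ \cite{MPPP26} avoid the deterministic lower bound for $k$-center in a different way, by assuming that deletion times are known on insertion. Narayanan \cite{Nar18} finds, deterministically and in linear time, a ball of approximately optimal radius that contains a constant fraction of the points in a normed space.

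Several of our ingredients are known. Removing a constant fraction of the points per level goes back to Mettu and Plaxton \cite{MP04}, and was made dynamic in \cite{BCLP23,GS26}. Section~\ref{sec:fast} is a Euclidean refinement of that scheme. Disjoint blocks serve as deletion-proof certificates in \cite{HM26}. Our pieces are in the spirit of the pseudo-random spheres of Andoni and Razenshteyn \cite{AR15} and the good sets of the stable regularity lemma \cite{MS14}. Lemma~\ref{lem:split} applies the greedy halving of Karnin and Liberty \cite{KL19} to both halves. The sparse approximations in Lemmas~\ref{lem:piece} and~\ref{lem:cand} are Maurey's argument and the perceptron argument, and the doubling rule is multiplicative weights \cite{AHK12}. The schedule of Lemma~\ref{lem:sched} is of the kind used in \cite{NSW17,JS21}. What we believe to be new is the reduction to piercing hub balls with concentrated pieces, and the family of plans whose waste is small for every future center.

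\section{Missing Proofs}

\subsection{Robust pieces}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $\mu_S$ be the average of $\Phi(\phi(p))$ over $p\in S$. Then $f_S(u)=\ip{\mu_S}{\Phi(u)}$ and $\|\Phi(u)\|=1$, so it suffices to make $\|\mu_G-\mu_S\|\le e^{-3\lambda}$.

Suppose $|S|\ge2m$. Cut $S$ into blocks of size $m$ and pair up the points of each block. In a block, let $v_1,\dots,v_{m/2}$ be the differences of the vectors $\Phi(\phi(p))$ within the pairs. Then $\|v_i\|^2\le2$. Choose signs $\sigma_i$ in order so that $\ip{\sigma_iv_i}{\sum_{l<i}\sigma_lv_l}\le0$. This gives $\|\sum_i\sigma_iv_i\|^2\le m$ and takes $O(m^2)$ distance evaluations.

The signs send one point of each pair to a set $S_+$ and the other to a set $S_-$, and
\[\|\mu_{S_\pm}-\mu_S\|\le\frac1{|S|}\cdot\frac{|S|}m\cdot\sqrt m=\frac1{\sqrt m}.\]
Recurse on both halves until the sets have size $m$. There are at most $h$ levels, so the total error is at most $h/\sqrt m\le e^{-3\lambda}$.
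\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:piece}]
Let $G_0$ be one group given by Lemma~\ref{lem:split} for $S$, and write $f=f_{G_0}$. Enumerate all averages of $t$ vectors of $\phi(G_0)$, with repetition, and let $c$ be one that maximizes $f$. Let $f^*$ be the maximum of $f$ over $H$. It is attained at some $u^*$, because projecting onto the compact set $\mathrm{conv}\,\phi(G_0)$ does not decrease $f$.

\emph{Step 1: $c$ is nearly a global maximum.} We claim that
\begin{equation}\label{eq:mode}
f^*\ge e^{-2\lambda}\quad\Longrightarrow\quad f(c)\ge e^{-\lambda\eps^2/2}f^* .
\end{equation}
The numbers $\omega_p=e^{-\lambda\|\phi(p)-u^*\|^2}/(mf^*)$ form a distribution on $G_0$. The gradient of $f$ vanishes at $u^*$, so $u^*=\sum_p\omega_p\phi(p)$. Since relative entropy is nonnegative,
\[\lambda\sum_p\omega_p\|\phi(p)-u^*\|^2=-\ln f^*-\sum_p\omega_p\ln(m\omega_p)\le2\lambda .\]
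So the average of $t$ independent samples from $\omega$ has expected squared distance at most $2/t=\eps^2/2$ from $u^*$. Some enumerated average $y$ achieves this bound. By Jensen's inequality,
\[f(y)=f^*\sum_p\omega_p\,e^{2\lambda\ip{\phi(p)-u^*}{y-u^*}-\lambda\|y-u^*\|^2}\ge f^*e^{-\lambda\eps^2/2},\]
which proves \eqref{eq:mode}.

\emph{Step 2: small density.} If $f(c)<e^{-2\lambda}$, we report outcome (a). To see that this is correct, suppose that the unit ball around some $x$ contains at least $s/(2k)$ points of $S$. Then
\[f^*\ge f_S(\phi(x))-e^{-3\lambda}\ge\frac{e^{-\lambda}}{2k}-e^{-3\lambda}\ge e^{-3\lambda/2},\]
and \eqref{eq:mode} gives $f(c)\ge e^{-2\lambda}$.

\emph{Step 3: a heavy shell.} Now assume $f(c)\ge e^{-2\lambda}$. The points with $\|\phi(p)-c\|^2\le3$ contribute at least $f(c)-2e^{-3\lambda}\ge f(c)/2$ to $f_S(c)$. Cut $[0,3]$ into $3\lambda$ intervals of length $1/\lambda$. For one of them, say $[\rho^2-1/\lambda,\rho^2]$, the points whose squared distance to $c$ lies in it contribute at least $f(c)/(6\lambda)$. Each such point contributes at most $e^{1-\lambda\rho^2}/s$. Let $W$ be a largest subset of these points whose size is a power of two. Since $12e<33$,
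\begin{equation}\label{eq:size}
|W|\ge\frac{s\,f(c)\,e^{\lambda\rho^2}}{33\lambda}\ge\frac sK\ge m .
\end{equation}
Define $D$ by $c$ and $\rho$, with any point of $W$ as its base point. Partition $W$ by Lemma~\ref{lem:split}. All of this takes time $sdQ$.

\emph{Step 4: concentration.} Let $G$ be a group of $W$. By \eqref{eq:mode}, every $u\in H$ satisfies $f_S(u)\le f^*+e^{-3\lambda}\le2e^{\lambda\eps^2/2}f(c)$. By \eqref{eq:size} and $\rho^2\le3$,
\[f_G(u)\le\frac s{|W|}f_S(u)+e^{-3\lambda}\le67\lambda\,e^{\lambda\eps^2/2}e^{-\lambda\rho^2}.\]
Let $v\in H$ be a unit vector. If $p\in G$ has $\ip{\phi(p)-c}v\ge\eps$, then $\|\phi(p)-(c+\eps v)\|^2\le\rho^2-\eps^2$. Applying the last display to $u=c+\eps v$ gives
\begin{equation}\label{eq:tail}
|\{p\in G:\ip{\phi(p)-c}v\ge\eps\}|\le67\lambda e^{-\lambda\eps^2/2}|G|=\gamma|G| .
\end{equation}

\emph{Step 5: $G$ is a witness.} Fix $x\in\R^d$ and let $z=\phi(x)-c$. Since $1/\lambda\le\eps$, every $p\in G$ satisfies
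\[D(x)-\eps\ \le\ \dist(p,x)+2\ip{\phi(p)-c}z\ \le\ D(x).\]
Suppose that $x$ is close to $D$, so that $\|z\|\le\sqrt2$. If $\dist(p,x)>1+17\eps$, then $\ip{\phi(p)-c}{-z}>3\eps/2\ge\eps\|z\|$. Suppose instead that $x$ is not near $D$. If $\dist(p,x)\le1$, then $\|z\|\le1+\rho<3$, and so $\ip{\phi(p)-c}z>3\eps\ge\eps\|z\|$. In either case, the existence of such a point $p$ forces $z\neq0$. So \eqref{eq:tail} with $v=-z/\|z\|$ gives (W1), and with $v=z/\|z\|$ it gives (W2).
\end{proof}

\subsection{Plans}

\begin{proof}[Proof of Lemma~\ref{lem:cand}]
Let $D_i$ have parameters $c_i,\rho_i$ and base point $o_i$. Fix $x$, and let $J$ be the set of indices $i$ such that $x$ is near $D_i$. We put one arbitrary point in $X$ for the case $J=\emptyset$. Otherwise fix $i_0\in J$, and let
\[z=\phi(x)-c_{i_0},\qquad a_i=c_i-c_{i_0},\qquad I=\{i:\|a_i\|\le3\}.\]
Then $\|z\|^2\le2$ and $J\subseteq I$. Also $D_i(x)=\|z\|^2-2\ip z{a_i}+\|a_i\|^2+\rho_i^2$.

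Start with $y=0$. While some $i\in I$ has $|\ip{z-y}{a_i}|>\eps$, add $\pm\frac\eps9a_i$ to $y$, using the sign of this inner product. Each step decreases $\|z-y\|^2$ by at least $2\eps^2/9-\eps^2/9=\eps^2/9$. So the process stops within $18/\eps^2$ steps. Let $\nu\in[0,2]$ be a multiple of $\eps$ with $|\nu-\|z\|^2|\le\eps$. For $i\in I$, the number
\[\hat D_i=\nu-2\ip y{a_i}+\|a_i\|^2+\rho_i^2\]
is within $3\eps$ of $D_i(x)$. Hence $J'=\{i\in I:\hat D_i\le1+10\eps\}$ contains $J$, and $F=\max_{i\in J'}D_i$ satisfies $F(x)\le1+13\eps$.

The set $J'$ is determined by $i_0$, the sequence of steps, and $\nu$. There are $(3M)^{O(1/\eps^2)}$ such choices. The algorithm enumerates them all. For each one with $J'\ne\emptyset$, it approximately minimizes $F$ as follows and adds the result to $X$.

If $c_i$ is the average of $\phi(b_1),\dots,\phi(b_l)$, then $D_i(\cdot)$ is the average of the functions $\dist(\cdot,b_1),\dots,\dist(\cdot,b_l)$ plus a constant. So $F$ is convex, and its subgradients have Euclidean norm at most $g=d^{1/q-1/2}$. For the right choice of $i_0$,
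\[\|x-o_{i_0}\|_2\le\dist(x,o_{i_0})\le(\|z\|+\rho_{i_0})^2\le2D_{i_0}(x)\le3 .\]
Run the subgradient method from $o_{i_0}$ for $T=\lceil9g^2/\eps^2\rceil$ steps, with step size $3/(g\sqrt T)$. By the standard bound \cite[Section 3.2]{Nes04}, its best iterate $\tilde x$ satisfies $F(\tilde x)\le F(x)+3g/\sqrt T\le1+14\eps$. So $\tilde x$ is close to $D_i$ for every $i\in J$. Each step takes time $O(Mtd)$, and the total time is $d^{2/q}Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Each iteration of the while loop either adds an anchor or multiplies $|\mathcal U|$ by at most $1-\beta$. So a plan gains at most $1+\beta^{-1}\ln M$ hubs in a round. This gives (b) and the time bound. The loop leaves a plan open only if $\mathcal U$ becomes empty, which gives (a).

For (c), consider a round that adds $a$ anchors over all plans. When an anchor is added, every $y\in Y$ is close to fewer than $\beta|\mathcal U|$ pieces of $\mathcal U$. On average over $D\in\mathcal U$, the points of $Y$ close to $D$ therefore have total weight at most $\beta\sum_{y\in X}w(y)$. The chosen $D$ is at least as good, so the total weight grows by a factor of at most $1+\beta$. At the end of the round it is at most $2^L(1+\beta)^a$. Hence each weight is doubled at most $L+2\beta a$ times.

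Fix $x\in\R^d$, and let $\tilde x$ be the point of this round's set $X$ given by Lemma~\ref{lem:cand}. Appending $D$ to $\pi$ increases $\mathrm{waste}(x)$ by at most one. It does so only if $x$ is near both $D$ and an earlier anchor of $\pi$. In that case $\tilde x$ is close to both, so $\tilde x\in Y$ and $w(\tilde x)$ is doubled. Thus the round increases $\mathrm{waste}(x)$ by at most $L+2\beta a$.

All rounds together add at most $N(k+1)$ anchors. Therefore
\[\mathrm{waste}(x)\le(h+1)L+2\beta N(k+1)<\frac N{2k}+\frac N{2k}=\frac Nk.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:open}]
Suppose that the unit balls around $x_1,\dots,x_k$ cover $P$. By Corollary~\ref{cor:wit}(a), every anchor has some $x_i$ near it. A closed plan has $k+1$ anchors, so it contributes at least $1$ to $\sum_i\mathrm{waste}(x_i)$. If all plans are closed, this sum is at least $N$, which contradicts Lemma~\ref{lem:round}(c).
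\end{proof}

\subsection{The deterministic dynamic algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
A negative input covers $2^{j+3}$ updates from $P'$, and hence $2^{j+2}$ updates from $P$. So assume that the input is positive. Each piece has $2^{j+3}$ disjoint witnesses, and the deletions touch at most $2^{j+2}$ of them. Thus enough witnesses remain. After the updates,
\[|U|\le2^{j+1}B+2^{j+2}\le6s,\qquad\text{where } s=2^{j-1}B=2^{j+3}Km .\]

If outcome (a) occurs, any $k$ unit balls cover fewer than $s/2$ points of $S\subseteq P$. After at most $2^{j+2}\le s/2$ further updates, at least $s/2$ points of $S$ remain. So the negative output is correct.

Otherwise each iteration removes at least $s/K=2^{j+3}m$ points from $U$. There are therefore at most $6K$ new pieces, and each has at least $2^{j+3}$ disjoint witnesses in $P$. This gives (S2) and (S3). The total number of pieces is at most $6Kh\le M$, so Lemma~\ref{lem:round} applies.

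Each $W_D$ is a disjoint union of witnesses, and the hub serving $D$ is close to $D$. By (W1), each open plan returns at most $\gamma|W_D|$ points of $W_D$ to the pool. By \eqref{eq:gamma}, at most $N\gamma\cdot6s\le s$ points are returned in total. Fewer than $s$ points were left by the while loop, so finally $|U|\le2s=2^jB$. This gives (S1).

Let $p\in P\setminus U$ and let $\pi$ be an open plan. If $p$ lies in some new $W_D$, then it was not returned, so it is within $1+17\eps$ of a hub of $\pi$. Otherwise $p$ was in $P'$ and outside the old pool. The plan $\pi$ was open then as well, and hubs are never removed, so the same conclusion holds.

Copying the summary and filtering it against a sorted list of deleted labels take time $2^jdQ$. The calls to Lemma~\ref{lem:piece} and the final loop also take time $2^jdQ$. The round takes time $d^{2/q}Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:query}]
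The negative case is immediate. In the positive case, the last round brings the totals to at most $h+1$ rounds and $6Kh+B=M$ pieces. Every piece has a witness in $P$. If all plans are closed, Corollary~\ref{cor:open} gives $\opt(P)>1$.

Otherwise let $\pi$ be an open plan. Every point of $P$ is within $1+17\eps$ of a hub of $\pi$. For pool points this follows from Lemma~\ref{lem:round}(a), and for the others from Definition~\ref{def:sum}. By Lemma~\ref{lem:round}(b) and \eqref{eq:gamma}, each anchor has at most $A<1/\gamma$ hubs. By Corollary~\ref{cor:wit}(b), its witness contains a point within $1+17\eps$ of all of them. We find this point by scanning the witness.

We have chosen at most $k$ points of $P$, and every hub of $\pi$ is within $1+17\eps$ of one of them. By the triangle inequality their cost is at most $2+34\eps$. The round and the scans take time $d^{2/q}Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sched}]
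Let $P_\tau$ be the set after $\tau$ updates, and keep a log of the updates. For $j\le h$, let $\Sigma_j(0)$ be the empty summary. For $j<h$ and each positive multiple $\tau$ of $2^j$, we compute a level-$j$ summary $\Sigma_j(\tau)$ of $P_\tau$ by refining $\Sigma_{j+1}(\tau')$, where
\[\tau'=\max\bigl\{0,\ (\lfloor\tau/2^{j+1}\rfloor-1)\,2^{j+1}\bigr\}.\]
Then $\tau-\tau'<2^{j+2}$, as required. For $j=h-1$ we always have $\tau'=0$, because $\tau\le n\le2^h$.

For $j\ge1$, we spread the computation of $\Sigma_j(\tau)$ evenly over the updates $\tau+1,\dots,\tau+2^j$. We compute $\Sigma_0(\tau)$ during update $\tau$, after the background work of that update. If $\tau'>0$, then $\Sigma_{j+1}(\tau')$ is complete by update $\tau'+2^{j+1}\le\tau$, so it is ready when needed. Completed summaries are never modified. Each level runs one computation at a time and spends $O(T)$ time per update.
\end{proof}

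\subsection{The randomized algorithm}\label{app:fast}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
For $u$ points in a Euclidean unit ball, the squared pairwise distances sum to at most $u^2$. So among any $u=1+1/\eps$ such points, some pair has squared distance at most $2u/(u-1)=\alpha^2$.

Consider the light points in one unit ball. Repeatedly pick one and discard its neighbors. The picked points are pairwise farther than $\alpha$ apart, so there are at most $1/\eps$ picks. Each pick discards fewer than $\theta|S|$ points. Hence the ball contains at most $\theta|S|/\eps=|S|/(8k)$ light points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
We build a $(2+\alpha)$-decider. Let $\Gamma=O(\eps^{-1}\log\Delta)$ be the number of radii in Section~\ref{sec:prelim}. In this proof, redefine
\[\delta'=\frac{\delta}{100n^3\Gamma},\qquad m=\Bigl\lceil\frac{12}\theta\ln\frac1{\delta'}\Bigr\rceil,\qquad B=16m .\]
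Negative summaries are as before. A positive level-$j$ summary has a pool $U\subseteq P$ of size at most $2^jB$ and at most $12(h-j)$ \emph{batches}. Each batch consists of $2^{j+2}$ disjoint subsets of $P$ of size $m$, called groups. We require that, for every $p\in P\setminus U$, there is a batch in which every group contains a neighbor of $p$.

\emph{Refinement.} As in Algorithm~\ref{alg:refine}, we pass on a negative input. Otherwise we update the pool and keep $2^{j+2}$ untouched groups of each batch. Put $s=2^{j-1}B=2^{j+3}m$, so that $|U|\le6s$. While $|U|\ge s$, take any $S\subseteq U$ of size $s$ and do the following.
\begin{enumerate}
\item Draw $m$ independent uniform samples from $S$. \emph{Accept} each $p\in S$ that has at least $\theta m/2$ neighbors among the samples.
\item If fewer than $s/2$ points are accepted, return negative.
\item Otherwise draw $2^{j+2}$ disjoint groups of size $m$ uniformly from $S$. Store them as a new batch, and remove the accepted points from $U$.
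\end{enumerate}
There are at most $12$ iterations. A refinement takes time $2^j\cdot O(m^2d+mh^2d)$, whatever the random outcomes are.

\emph{Correctness.} By Chernoff bounds, a point that is not light is rejected with probability at most $e^{-\theta m/8}\le\delta'$. A point with fewer than $\theta s/4$ neighbors in $S$ is accepted with probability at most $e^{-\theta m/12}\le\delta'$. A point with at least $\theta s/4$ neighbors has none in a given group with probability at most $e^{-\theta m/4}\le\delta'$.

Suppose that none of these events occurs. If Step 2 returns negative, more than $s/2$ points of $S$ are light. More than $s/4$ of them survive any $2^{j+2}\le s/4$ updates, so by Lemma~\ref{lem:light} the negative output is correct. If Step 3 is reached, every accepted point has a neighbor in every new group. So the output is a valid summary.

The set $S$ is fixed before the random bits of its iteration are drawn, and the bad events depend only on $S$ and those bits. The probability bounds therefore hold conditionally on the whole history, even against an adaptive adversary. Each radius has at most $2n$ refinements, each with at most $12$ iterations, and each iteration has at most $3n^2$ bad events. The total failure probability is at most $72n^3\Gamma\delta'\le\delta$.

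\emph{Answering.} We use the schedule of Lemma~\ref{lem:sched}. If the level-$0$ summary is negative, we report $\opt(P)>1$. Otherwise let $Z\subseteq P$ be the union of the pool and one group from each batch. Then $|Z|=O(hm)$, and every point of $P$ is within $\alpha$ of $Z$. Greedily select points of $Z$ at pairwise distance greater than $2$, stopping if $k+1$ are found. This takes time $O(khmd)$. If $k+1$ points are found, then $\opt(P)>1$. Otherwise the selected points have cost at most $2+\alpha$.

Since $m=O(k\eps^{-1}\log(1/\delta'))$, the reduction in Section~\ref{sec:prelim} gives the stated update time. The ratio is $(2+\alpha)(1+\eps)=2+\sqrt2+O(\eps)$, and rescaling $\eps$ completes the proof.
\end{proof}

\end{document}
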